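# A short variational proof of the time-domain Minnaert expansion in a heterogeneous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Senapati and Sini derived a pointwise time-domain expansion of the wave scattered by a small gas bubble in a heterogeneous medium, and used it to recover the density, the bulk modulus and the source. We prove the expansion with one energy estimate, one capacitary test function and a duality argument. The error estimate uses no integral equations, spectral theory or ray geometry. It holds for a $C^2$ density, a measurable bulk modulus and a Lipschitz bubble. The original statement needs two corrections, and we prove that both are unavoidable.

## 1. Results

### 1.1 The expansion

Let $\rho_0\in C^2(\mathbb R^3)$ and let $k_0$ be measurable. Assume both are bounded above and below by positive constants and equal $1$ outside a bounded domain $\Omega$. Put
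$$a=1/\rho_0,\qquad b=1/k_0,\qquad c_0=\sqrt{k_0/\rho_0},\qquad L=b\,\partial_t^2-\nabla\cdot a\nabla .$$

The bubble is $D=D_\epsilon=z+\epsilon B$, where $B\ni0$ is a bounded connected Lipschitz domain. The operator $L_\epsilon$ is obtained from $L$ by replacing $\rho_0,k_0$ in $D$ with constants $\rho_1,k_1$ comparable to $\epsilon^2$.

We write $J\in H^p_{0,\sigma}$ if $J=0$ for $t<0$ and $e^{-\sigma t}J\in H^p(\mathbb R;L^2(\mathbb R^3))$. Let $u,v$ be the causal weak solutions of
$$L_\epsilon u=J,\qquad Lv=J,\qquad\text{and put}\quad w=u-v .$$
The weak formulation contains the transmission conditions on $\partial D$.

Let $G(x,t;z)$ be the causal solution of $LG=\delta_z(x)\delta(t)$. Let $\operatorname{cap}$ denote Newtonian capacity, so that a ball of radius $r$ has capacity $4\pi r$. Define
$$\kappa=\frac{\operatorname{cap}(D)}{\rho_0(z)}\simeq\epsilon,\qquad \omega=\sqrt{\frac{k_1\kappa}{|D|}}\simeq1,$$
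$$q(t)=-\kappa\Big(v(z,t)-\omega\int_0^t\sin\big(\omega(t-\tau)\big)v(z,\tau)\,d\tau\Big),\qquad w_d(x,\cdot)=G(x,\cdot\,;z)*q .$$

**Theorem 1.** *Let $J\in H^7_{0,\sigma}$, $T<\infty$ and $x_0\neq z$. Then, as $\epsilon\to0$,*
$$\sup_{0\le t\le T}|w(x_0,t)-w_d(x_0,t)|=O(\epsilon^2)\tag{1}$$

*(a) for almost every $z$, and*

*(b) for every $z$ having a neighbourhood $U$ such that $\partial_t^5J$ is locally bounded on $U\times[0,\infty)$.*

*Moreover, (c) for every $z$ the left side of (1) is $O(\epsilon^{3/2})$.*

### 1.2 The four-term formula and the inverse problem

Senapati and Sini [SS] make the following additional hypothesis.

**(H)** $\Omega$ is smooth, $x_0\in\partial\Omega$, $z\in\Omega$, and $\rho_0,k_0\in C^{17}$. Any two points of $\overline\Omega$ are joined by a single geodesic of $c_0^{-2}|dx|^2$, and $\Omega$ is geodesically convex.

Their statement is written in terms of the classical progressive-wave expansion of $G$ ([R1, Theorem 4.1], [R2]). Under (H) this says that, for $x\in\overline\Omega\setminus\{z\}$,
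$$G(x,t;z)=\gamma\,\delta(t-\zeta)+g(x,t;z),\qquad \gamma=\frac{m(x,z)}{4\pi\zeta}.\tag{2}$$
Here $\zeta=\zeta(x,z)$ is the travel time, and $g$ vanishes for $t<\zeta$ and is continuous for $t\ge\zeta$. The amplitude $\gamma>0$ solves the transport equation
$$\nabla_x\cdot(a\gamma^2\nabla_x\zeta)=0,\qquad \gamma\sim\frac{\rho_0(z)}{4\pi|x-z|}\quad(x\to z).\tag{3}$$
These facts concern only the bubble-free medium, and the proof of Theorem 1 does not use them. Inserting (2) into the definition of $w_d$ gives the four-term formula of [SS, Theorem 1.1], with corrected constants:
$$\begin{aligned}w_d(x_0,t)={}&-\kappa\gamma\,v(z,t-\zeta)-\kappa\int_{\mathbb R} g(x_0,t-\tau;z)\,v(z,\tau)\,d\tau\\
&+\kappa\omega\gamma\int_0^{t-\zeta}\sin\big(\omega(t-\zeta-\tau)\big)v(z,\tau)\,d\tau\\
&+\kappa\omega\int_{\mathbb R} g(x_0,t-\tau;z)\int_0^\tau\sin\big(\omega(\tau-\tau')\big)v(z,\tau')\,d\tau'\,d\tau .\end{aligned}\tag{4}$$
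The next result corresponds to [SS, Theorem 1.2].

**Theorem 2.** *Assume (H) and $J\in H^7_{0,\sigma}$.*

*(i) There is a causal operator $\mathbb A$, independent of $J$ and invertible on $L^2(0,T)$ for every $T$, such that in cases (a) and (b)*
$$v(z,t)=\big(\mathbb A\,w(x_0,\cdot)\big)(t+\zeta)+O(\epsilon)\quad\text{uniformly for }0\le t\le T .$$
*For every $z$ the error is $O(\epsilon^{1/2})$.*

*(ii) Let $p\ge7$, $J\in H^{p+1}_{0,\sigma}\cap C^{p+3}(\mathbb R^3\times[0,\infty))$ and $j=\partial_t^{p+1}J(\cdot,0)$. Then (b) applies at every $z$, $w_d(x_0,t)=0$ for $t<\zeta$, and*
$$w_d(x_0,\zeta+t)=-\kappa\gamma\,k_0(z)\,j(z)\,\frac{t^{p+3}}{(p+3)!}+O(\epsilon t^{p+4})\qquad(t\downarrow0).\tag{5}$$

### 1.3 Two corrections to the original statement

We refer to the arXiv version of [SS]. Its Theorem 1.1 is not true as printed, for two reasons. Both are proved in Section 6.

1. **Sign and shape constant.** The printed leading term is (4) with the opposite sign, and with $\operatorname{cap}(D)$ replaced by $2|D|/A_{\partial D}$. Here $A_{\partial D}$ is the mean over $y\in\partial D$ of $\int_D|x-y|^{-1}dx$. This is already incorrect for a ball. Our sign and constant agree with the homogeneous-background result of [LS2].

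2. **Rough sources.** If $J$ is only $L^2$ in space, (1) can fail at an individual point $z$, and the exponent $3/2$ in (c) is optimal. The proof in [SS] treats $\nabla v$ as bounded near $z$, which does not follow from $J\in H^7_{0,\sigma}$. Case (b) covers all the sources for which [SS] proves the onset law and the reconstruction.

We also take $m$ to be the true amplitude, given by (2) and (3). The closed formula for $m$ in [SS, §2.1] has the ratio of bulk moduli inverted, and we do not use it.

### 1.4 Previous work and what is new

The capacity formula for the Minnaert frequency $\omega$ was established by layer potentials in [AFGLZ]. Fixed-frequency expansions are proved in [DGS] for heterogeneous media, and in resolvent form in [MPS, LS1].

In the time domain, homogeneous backgrounds are treated by retarded integral equations in [MS] and [LS2]. The latter obtains an $O(\epsilon^{3/2})$ error in a weighted $L^2$ norm up to times of order $1/\epsilon$, using sixteen time derivatives of the source. We do not address such long times.

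To my knowledge, [SS] contains the only earlier argument for the pointwise time-domain expansion in a heterogeneous medium. It uses:

- a Lippmann–Schwinger equation and jump relations;
- the spectral decomposition of the magnetization operator;
- a comparison of second derivatives of the variable and frozen-coefficient Green functions;
- resolvent bounds for the Neumann–Poincaré operator.

**What is new** is a proof that needs none of these. It consists of Lemma 3, Proposition 4 and a Laplace inversion. It also removes (H) from the error estimate, so caustics are allowed, and it gives the optimal remainder for $L^2$ sources.

Several ingredients are borrowed. Coercivity on a vertical Laplace line goes back to Bamberger and Ha Duong [BH], and is also used in [SS]. Capacitary test functions are classical for small holes [CM]. Splitting the field in the bubble into its mean and a remainder underlies the variational approach to resonances of Feppon and Ammari [FA], developed on compact frequency sets in [DLS]. Here the estimates must hold on a whole Laplace line. Our last step is a duality argument of Aubin–Nitsche type.

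## 2. Notation and standard tools

We may assume that $\sigma\ge1$ and, after rescaling $\epsilon$, that $\overline B$ lies in the open unit ball. Write $Q(y,r)$ for the open ball of centre $y$ and radius $r$. Let $d=|x_0-z|/3$ and $\epsilon<\min(1,d)$.

Fix a Laplace parameter $s=\sigma+i\xi$ and put $\lambda=|s|\ge1$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $\epsilon$ or $\xi$. Let $\|\cdot\|$ be the $L^2(\mathbb R^3)$ norm and let $\langle f\rangle$ be the mean of $f$ over $D$. Set
$$\|f\|_s^2=\int|\nabla f|^2+\lambda^2|f|^2,\qquad [f,h]=\int a\nabla f\cdot\nabla h+s^2bfh,\qquad P=s^2b-\nabla\cdot a\nabla .$$
The form $[\cdot,\cdot]$ is bilinear and symmetric. We write $\|\cdot\|_{s,D}$ for the norm taken over $D$, and $[\cdot,\cdot]_\epsilon$ for the form with the coefficients of $L_\epsilon$.

**Coercivity.** We have $\operatorname{Re}(\bar s[f,\bar f])=\sigma\int (a|\nabla f|^2+\lambda^2b|f|^2)$, and likewise for $[\cdot,\cdot]_\epsilon$. Hence
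$$|[f,h]|\lesssim\|f\|_s\|h\|_s,\qquad\|f\|_s^2\lesssim\lambda|[f,\bar f]|,\qquad\|f\|_s^2+\epsilon^{-2}\|f\|_{s,D}^2\lesssim\lambda|[f,\bar f]_\epsilon| .\tag{6}$$

**The background resolvent.** For $h\in L^2$, Lax–Milgram gives $f=P^{-1}h\in H^1$, and
$$\|f\|_s\lesssim\|h\|,\qquad\|f\|_{H^2}\lesssim\lambda\|h\|,\qquad\|f\|_{L^\infty}\lesssim\lambda^{1/2}\|h\|,\qquad\|f\|\lesssim\lambda^{1/2}\|h\|_{L^1}.\tag{7}$$
The first bound follows from (6), and the second from $a\Delta f=s^2bf-\nabla a\cdot\nabla f-h$. The third follows from Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$. The fourth is the dual of the third, since $P^{-1}$ is symmetric.

**Interior estimate.** For a fixed $r_0>0$ and $f\in H^1$,
$$\lambda|f(y)|+|\nabla f(y)|\lesssim\lambda^{5/2}\|f\|+\lambda^{-1}\|Pf\|_{L^\infty(Q(y,r_0))}.\tag{8}$$
Indeed, $f(y+\cdot/\lambda)$ solves an elliptic equation on $Q(0,r_0)$ with right side $\lambda^{-2}Pf$. Its leading coefficient is uniformly $C^1$ and its potential is uniformly bounded. The interior $W^{2,2}$ and $W^{2,6}$ estimates [GT, Chapters 8–9] and the embedding $W^{2,6}\subset C^1$ give (8).

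**The Green function.** By (7), the identity $\int\hat Gh=(P^{-1}h)(z)$ defines $\hat G=P^{-1}\delta_z\in L^2$. This is the Laplace transform of $G$. It is continuous away from $z$, because there $\Delta(\sqrt a\,\hat G)=(\Delta\sqrt a+s^2b/\sqrt a)\hat G\in L^2$.

Let $h\in C_c^\infty(Q(x_0,d))$ with $\|h\|_{L^1}=1$, and let $f=P^{-1}h$. Then (7) and (8) give
$$|f|\lesssim\lambda^2\quad\text{and}\quad|\nabla f|\lesssim\lambda^3\quad\text{on }Q(z,d),\qquad\text{hence}\quad|\hat G(x_0)|\lesssim\lambda^2.\tag{9}$$

**Extension.** For $f\in H^1(D)$, the Poincaré and extension theorems on $B$, rescaled, give $Ef\in H^1(\mathbb R^3)$ with
$$Ef=f-\langle f\rangle\ \text{ on }D,\qquad\|\nabla Ef\|+\epsilon^{-1}\|Ef\|\lesssim\|\nabla f\|_{L^2(D)}.$$
In particular,
$$\|Ef\|_s\lesssim\|\nabla f\|_{L^2(D)}\qquad\text{if }\epsilon\lambda\le1.\tag{10}$$

**The capacitary potential.** Let $\phi$ minimize $\|\nabla\phi\|^2$ in $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$ subject to $\phi=1$ on $D$. Then $\|\nabla\phi\|^2=\operatorname{cap}(D)=\epsilon\operatorname{cap}(B)$, and
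$$\int\nabla\phi\cdot\nabla e=0\qquad\text{for all }e\in\dot H^1\text{ vanishing on }D.\tag{11}$$
With $r=|x-z|$, the maximum principle gives $0\le\phi\le\epsilon/r$. Since $\phi$ is harmonic outside $\overline D$, also $|\nabla\phi|\lesssim\epsilon/r^2$ for $r\ge2\epsilon$.

## 3. The estimate at one complex frequency

**Lemma 3.** *If $\epsilon\lambda\le1$, there is $\psi\in H^1$ with $\psi=1$ on $D$ such that*
$$\|\psi\|_s\lesssim\epsilon^{1/2},\qquad|[\psi,e]|\lesssim\epsilon\lambda^{1/2}\|e\|_s\ \text{ whenever }e|_D=0,\qquad[\psi,\psi]=\kappa+O(\epsilon^2\lambda).$$

*Proof.* Fix $\chi\in C_c^\infty(Q(0,3))$ equal to $1$ on $Q(0,2)$, and put $\chi_\ell(x)=\chi((x-z)/\ell)$. Take $\psi=\chi_{1/\lambda}\phi$, so that $\psi=\phi$ for $r\le2/\lambda$. The bounds on $\phi$ give
$$\lambda^2\|\psi\|^2+\int_{r>2/\lambda}\big(|\nabla\phi|^2+|\nabla\psi|^2\big)\lesssim\epsilon^2\lambda,\qquad\int_{r<2/\lambda}r^2|\nabla\phi|^2\lesssim\epsilon^2 .\tag{12}$$
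This proves the first claim.

Put $\tilde a=a-a(z)$, so that $|\tilde a|\lesssim r$. By (12),
$$\|a\nabla\psi-a(z)\nabla\phi\|+\lambda\|\psi\|\lesssim\epsilon\lambda^{1/2}.$$
Together with (11), this proves the second claim.

Again by (12), $[\psi,\psi]=\kappa+\int\tilde a|\nabla\phi|^2+O(\epsilon^2\lambda)$. Apply (11) to $\tilde a(\phi-\chi_\epsilon)$ and integrate by parts:
$$\int\tilde a|\nabla\phi|^2=\int\nabla\phi\cdot\nabla(\tilde a\phi)-\frac12\int\nabla a\cdot\nabla(\phi^2)=\int\nabla\phi\cdot\nabla(\tilde a\chi_\epsilon)+\frac12\int\phi^2\Delta a .$$
The first term on the right is $O(\epsilon^{1/2}\epsilon^{3/2})$ by Cauchy–Schwarz. The second is $O(\epsilon^2)$, because $\phi\le\epsilon/r$ and $\Delta a$ is bounded with compact support. ∎

In the rest of this section $u,v,w$ denote Laplace transforms in time. Put
$$N_r=r^{-3/2}\|v\|_{s,D_r},\qquad N=N_\epsilon,\qquad\Lambda=-\frac{\kappa s^2}{s^2+\omega^2}.$$
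Since $|s\pm i\omega|\ge1$ and $\omega\simeq1$, we have $|s^2+\omega^2|\gtrsim\lambda^2$. Hence $|\Lambda|\lesssim\epsilon$.

**Proposition 4.** *For all $s$ with $\operatorname{Re}s=\sigma$,*
$$|w(x_0)-\Lambda\langle v\rangle\hat G(x_0)|\lesssim\epsilon^2\lambda^4N .$$

*Proof.* For every $f\in H^1$ we have $[u,f]_\epsilon=[v,f]$. Therefore
$$[w,f]=\int_D(a-\rho_1^{-1})\nabla u\cdot\nabla f+s^2(b-k_1^{-1})uf .\tag{13}$$
In particular, $[w,f]$ depends only on $f|_D$.

**Step 1: energy.** We also have
$$[w,\bar w]_\epsilon=[v,\bar w]-[v,\bar w]_\epsilon=O\big(\epsilon^{-2}\|v\|_{s,D}\|w\|_{s,D}\big).$$
So (6) gives the first two of the bounds
$$\|w\|_{s,D}\lesssim\epsilon^{3/2}\lambda N,\qquad\|w\|_s\lesssim\epsilon^{1/2}\lambda N,\qquad\langle|w|\rangle+\langle|v|\rangle\lesssim N,\tag{14}$$
and the third follows by Cauchy–Schwarz.

This already settles the case $\epsilon\lambda>1$. Indeed $Pw=0$ in $Q(x_0,d)$, so (8) gives $|w(x_0)|\lesssim\lambda^{3/2}\|w\|\lesssim\epsilon^{1/2}\lambda^{3/2}N$. Also $|\Lambda\langle v\rangle\hat G(x_0)|\lesssim\epsilon\lambda^2N$ by (9). Both are $O(\epsilon^2\lambda^3N)$. From now on assume $\epsilon\lambda\le1$.

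**Step 2: the monopole strength.** We compute $\mu=[w,\psi]$ in two ways. Since $\psi=1$ on $D$ and $|D|/k_1=\kappa/\omega^2$, (13) and (14) give
$$\omega^2\mu=-\kappa s^2\langle v+w\rangle+O(\epsilon^3\lambda^2N).\tag{15}$$

For the second computation, write
$$w=\langle w\rangle\psi+Ew+e,\qquad\text{so that } e|_D=0 .$$
By (10) and (14), $\|Ew\|_s\lesssim\epsilon^{3/2}\lambda N$. By (13), $[w,\bar e]=0$, that is,
$$[e,\bar e]=-\langle w\rangle[\psi,\bar e]-[Ew,\bar e].$$
So (6) and Lemma 3 give
$$\|e\|_s\lesssim\lambda\big(\epsilon\lambda^{1/2}+\epsilon^{3/2}\lambda\big)N\lesssim\epsilon\lambda^{3/2}N .$$
Applying Lemma 3 to each of the three terms, we get
$$\mu=\langle w\rangle[\psi,\psi]+[Ew,\psi]+[e,\psi]=\kappa\langle w\rangle+O(\epsilon^2\lambda^2N).\tag{16}$$
Add $s^2$ times (16) to (15), and divide by $s^2+\omega^2$. The unknown $\langle w\rangle$ cancels, leaving
$$\mu=\Lambda\langle v\rangle+O(\epsilon^2\lambda^2N).\tag{17}$$

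**Step 3: duality.** Take $h$ and $f=P^{-1}h$ as in (9). On $D$ we have $f=\langle f\rangle\psi+Ef$, so by (13)
$$\int wh=[w,f]=\langle f\rangle\mu+[w,Ef].$$
By (9), (10) and (14),
$$|[w,Ef]|\lesssim\epsilon^{1/2}\lambda N\cdot\epsilon^{3/2}\lambda^3,\qquad|\langle f\rangle|\lesssim\lambda^2,\qquad|\langle f\rangle-f(z)|\lesssim\epsilon\lambda^3 .$$
Using (17), $|\Lambda\langle v\rangle|\lesssim\epsilon N$ and $f(z)=\int\hat Gh$, we obtain
$$\int\big(w-\Lambda\langle v\rangle\hat G\big)h=O(\epsilon^2\lambda^4N),$$
uniformly in $h$. Let $h$ tend to $\delta_{x_0}$. ∎

## 4. Proof of Theorem 1

We now write hats for Laplace transforms. By definition, $\hat w_d(x_0)=\Lambda\hat v(z)\hat G(x_0)$.

The mean of $\hat v$ over $D_r$ is $|B|^{-1}\int_B\hat v(z+ry)\,dy$. Its derivative in $r$ is $O(N_r)$. It tends to $\hat v(z)$ as $r\to0$, because $\hat v\in H^2$ is continuous. Hence
$$|\langle\hat v\rangle-\hat v(z)|\lesssim\int_0^\epsilon N_r\,dr .$$
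Proposition 4, (9) and Laplace inversion now give
$$\sup_{0\le t\le T}|w-w_d|(x_0,t)\lesssim\epsilon^2M(\epsilon)+\epsilon\int_0^\epsilon M(r)\,dr,\qquad M(r)=\int_{\mathbb R}\lambda^4N_r\,d\xi .\tag{18}$$
It remains to bound $M(r)$ for small $r$. This involves only the bubble-free field. By Plancherel and Cauchy–Schwarz,
$$\int\lambda^{14}\|\hat J\|^2d\xi<\infty\qquad\text{and}\qquad\int\lambda^6\|\hat J\|\,d\xi\lesssim\|J\|_{H^7_{0,\sigma}}.$$

**(a)** By (7), the function $F(x)=\int\lambda^{10}\big(|\nabla\hat v|^2+\lambda^2|\hat v|^2\big)d\xi$ belongs to $L^1(\mathbb R^3)$. Cauchy–Schwarz gives $M(r)^2\lesssim r^{-3}\int_{D_r}F$. This is bounded whenever $z$ is a Lebesgue point of $F$.

**(b)** By causality we may multiply $J$ by a smooth compactly supported function of $t$ equal to $1$ on $[0,T]$. Then $|\hat J|\lesssim\lambda^{-5}$ near $z$. By (7) and (8), $N_r\lesssim\lambda^{3/2}\|\hat J\|+\lambda^{-6}$ for small $r$. So $M$ is bounded.

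**(c)** By Hölder's inequality, Sobolev embedding and (7),
$$N_r\lesssim r^{-1/2}\big(\|\nabla\hat v\|_{L^6}+\lambda\|\hat v\|_{L^6}\big)\lesssim r^{-1/2}\lambda\|\hat J\| .$$
So $M(r)\lesssim r^{-1/2}\|J\|_{H^7_{0,\sigma}}$.

In each case (18) gives the claim. ∎

## 5. The inverse problem

**Proof of Theorem 2.** Put $\tilde v(t)=v(z,t-\zeta)$. For $t\ge0$ put $g_0(t)=\gamma^{-1}g(x_0,t+\zeta;z)$ and $S(t)=\omega\sin\omega t$. With $*$ denoting causal convolution, (4) reads
$$w_d(x_0,\cdot)=-\kappa\gamma\,(\tilde v+K*\tilde v),\qquad K=g_0-S-g_0*S .\tag{19}$$

(i) On any interval $[0,T']$ we have $|K|\le C$, uniformly in $\epsilon$. So $(K*)^n$ has norm at most $(CT')^n/n!$ on both $L^2(0,T')$ and $L^\infty(0,T')$. Thus
$$\mathbb A=-(\kappa\gamma)^{-1}\sum_{n\ge0}(-K*)^n$$
is invertible, has norm $O(\epsilon^{-1})$ on both spaces, and maps $w_d(x_0,\cdot)$ to $\tilde v$. Now apply Theorem 1 on $[0,T+\zeta]$.

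(ii) By (19), $w_d(x_0,t)=0$ for $t<\zeta$, and (5) follows once we show that
$$v(z,t)=k_0(z)j(z)\frac{t^{p+3}}{(p+3)!}+O(t^{p+4}).\tag{20}$$
Let $R=v-k_0j\,t^{p+3}/(p+3)!$. Then
$$LR=J-j\frac{t^{p+1}}{(p+1)!}+\frac{t^{p+3}}{(p+3)!}\nabla\cdot a\nabla(k_0j).$$
Since $J\in H^{p+1}_{0,\sigma}$, we have $\partial_t^lJ(\cdot,0)=0$ for $l\le p$. So $|LR|\lesssim t^{p+2}$ and $|\partial_tLR|\lesssim t^{p+1}$ near $(z,0)$.

Fix a small $t$ and let $Q=Q(z,t)$. The function $R_t$ has zero Cauchy data, so the energy inequality in a backward cone gives
$$\|R_{tt}(\tau)\|_{L^2(Q)}\lesssim t^{p+2}\,t^{3/2}\qquad(0\le\tau\le t).$$
Integrating twice in time, and using $\nabla\cdot a\nabla R=bR_{tt}-LR$, we get
$$\|R(t)\|_{L^2(Q)}+t^2\|\nabla\cdot a\nabla R(t)\|_{L^2(Q)}\lesssim t^{p+4}\,t^{3/2}.$$
By the rescaled interior $H^2$ estimate and the embedding $H^2\subset L^\infty$, the left side is $\gtrsim t^{3/2}|R(z,t)|$. This proves (20). ∎

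The reconstruction scheme of [SS] follows.

**Corollary 5.** *In the setting of Theorem 2(ii), suppose that $j$ has no zero in $\Omega$, and that $B$ and the constant $k_1/\epsilon^2$ are known. Suppose also that one of $\rho_0$, $k_0$, $j$ is known. Then the data*
$$W(z,t)=\lim_{\epsilon\to0}\epsilon^{-1}w(x_0,t),\qquad z\in\Omega,\quad 0\le t\le T+\sup_z\zeta(x_0,z),$$
*determine $\rho_0$ and $k_0$, and determine $J$ on $\Omega\times(0,T)$.*

*Proof.* By Theorem 1(b), $W=\epsilon^{-1}w_d$. By (5), $\zeta(x_0,z)=\inf\{t:W(z,t)\ne0\}$. The eikonal equation then gives $c_0=1/|\nabla_z\zeta|$. If $\rho_0$ or $k_0$ is known, both are now known.

Suppose instead that $j$ is known. By (3), $\Theta=\gamma^2/(\rho_0(x)\rho_0(z))$ satisfies
$$\nabla_x\cdot(\Theta\nabla_x\zeta)=0,\qquad\Theta\sim(4\pi|x-z|)^{-2}\quad(x\to z).$$
This is a linear ordinary differential equation along each ray, so $\Theta$ is determined by $c_0$. Since $\rho_0(x_0)=1$, (5) gives
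$$\lim_{t\downarrow0}\frac{(p+3)!}{t^{p+3}}\,W(z,\zeta+t)=-\operatorname{cap}(B)\,c_0(z)^2\,j(z)\sqrt{\Theta(x_0,z)\,\rho_0(z)} .$$
This determines $\rho_0(z)$, and hence $k_0(z)$.

Finally, the coefficients determine $\mathbb A$. Then (19) determines $v$, and $J=Lv$. ∎

## 6. The two corrections are necessary

Throughout this section take $\rho_0=k_0=1$, $\rho_1=k_1=\epsilon^2$ and $D=Q(z,\epsilon)$, and let $\Omega$ be a ball. Then (H) holds with $m=1$ and $g=0$. Also $\kappa=4\pi\epsilon$ and $\omega^2=3$.

**Sign and constant.** Newton's theorem gives $A_{\partial D}=|D|/\epsilon$, so $2|D|/A_{\partial D}=2\epsilon$. Take $J$ as in Theorem 2(ii) with $j(z)\neq0$. Both $w_d$ and the leading term printed in [SS] equal $\epsilon$ times a function independent of $\epsilon$. By (20), their ratio tends to $-2\pi$ as $t\downarrow\zeta$. Since $w=w_d+O(\epsilon^2)$, the printed expansion has an error of exact order $\epsilon$ at times just after $\zeta$.

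Separation of variables gives an independent check. If $\hat v=\sinh(sr)/(sr)$ near $z$, then $\hat u=A\hat v$ in $D$ and $\hat w=\mu e^{-sr}/(4\pi r)$ outside. To leading order, the transmission conditions read
$$A-1=\frac{\mu}{4\pi\epsilon}=-\frac{As^2}{3}.$$
Hence $\mu\sim-4\pi\epsilon s^2/(s^2+3)=\Lambda$.

**Rough sources.** We show that for every $\theta>3/2$ and $t_0>\zeta$ there is $J\in H^7_{0,\sigma}$ for which $(w-w_d)(x_0,t_0)$ is not $O(\epsilon^\theta)$.

The kernel $K$ in (19) is now independent of $\epsilon$. Choose $\beta\in C_c^\infty(0,\infty)$ with $(\beta+K*\beta)(t_0-\zeta)\ne0$; a narrow bump at $t_0-\zeta$ will do. Choose $\vartheta\in C_c^\infty(Q(0,1))$ with $\vartheta(0)=1$. Set
$$v=\epsilon^{1/2}\beta(t)\,\vartheta\big((x-z)/\epsilon\big),\qquad J_\epsilon=Lv .$$
The sources $J_\epsilon$ are bounded in $H^7_{0,\sigma}$, and $|w_d(x_0,t_0)|\simeq\epsilon^{3/2}$ by (19).

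On the other hand, $v$ is supported in $D$, and $\|\hat v\|_{s,D}\lesssim\epsilon\lambda|\hat\beta|$. The identity $[\hat u,\bar{\hat u}]_\epsilon=[\hat v,\bar{\hat u}]$ and (6) give
$$\|\hat u\|_s\lesssim\epsilon\lambda\|\hat v\|_{s,D}\lesssim\epsilon^2\lambda^2|\hat\beta| .$$
By (8) and Laplace inversion, $w(x_0,t_0)=u(x_0,t_0)=O(\epsilon^2)$.

The linear functionals $J\mapsto(w-w_d)(x_0,t_0)$ are bounded on $H^7_{0,\sigma}$, by the proof of (c). We have just shown that their norms are $\gtrsim\epsilon^{3/2}$. The uniform boundedness principle, applied to $\epsilon^{-\theta}$ times these functionals, gives the required $J$. ∎
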